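# Galois action on characters and generation of Sylow subgroups and defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every prime $p$, the character table of a finite group determines whether a Sylow $p$-subgroup $P$ is $2$-generated, and that in this case it determines $P/P'$ up to isomorphism. We also show that it determines the isomorphism type of every abelian defect group.

## Introduction

Problem 12 of Brauer's list [Bra63] asks how much of the structure of a Sylow $p$-subgroup $P$ of a finite group $G$ is visible in the character table $X(G)$. The same can be asked about the defect groups of a $p$-block. A much studied case concerns the minimal number $d(P)$ of generators of $P$.

For $e\ge 1$, let $\sigma_e\in\mathrm{Gal}(\mathbb Q^{ab}/\mathbb Q)$ fix the $p'$-roots of unity and raise the $p$-power roots of unity to the power $1+p^e$. Navarro and Tiep [NT19] used these automorphisms to study the exponent of $P/P'$. Rizo, Schaeffer Fry and Vallejo [RSV20] applied them to generation, exploiting two facts: $\sigma_1$ acts on characters with $p$-power order, and the linear characters of $P$ that it fixes are those of $P/\Phi(P)$. For $p\le 3$, they detected cyclic Sylow subgroups by counting the $\sigma_1$-fixed characters of $p'$-degree in the principal block.

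The same count detects $d(P)=2$ when $p=2$ [NRSV21]. The analogue for $p=3$, conjectured in [NRSV21], holds for almost simple groups [Ket25], and one implication holds in general [KMRS26]. Moretó and Sambale [MS23] showed, for any $p$, that $X(G)$ detects $2$-generation if $G$ is $p$-constrained. Whether it does so for arbitrary groups and odd primes was left open. Our main result settles this question.

**Theorem A.** *Let $G$ and $G^*$ be finite groups with the same character table, let $p$ be any prime, and let $P\in\mathrm{Syl}_p(G)$ and $P^*\in\mathrm{Syl}_p(G^*)$. If $d(P)\le 2$, then*
$$P/P'\cong P^*/(P^*)'.$$
*In particular, $X(G)$ determines whether $|P:\Phi(P)|=p^2$.*

Theorem A also contains the result of Navarro and Sambale [NS23] that $X(G)$ determines whether $|P:P'|=p^2$. It cannot be obtained from the count above. For $p=5$, the groups $\mathsf C_5\times \mathsf C_5$ and $\mathbb F_{125}\rtimes(\mathsf C_{31}\rtimes \mathsf C_3)$ each have one block and $25$ irreducible characters, all $\sigma_1$-fixed and of $5'$-degree. We do not decide here whether $X(G)$ determines $d(P)$ when $d(P)\geq 3$.

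For abelian defect groups we need no bound on the number of generators. Kimmerle and Sandling [KS95] proved that $X(G)$ determines abelian Sylow subgroups up to isomorphism. For an abelian defect group $D$, Sambale [Sam20] recovered the exponent, and also the isomorphism type if $|D|\le p^5$. He noted that his method fails for $|D|=2^7$. We remove the restriction on $|D|$. We write $1_{\mathcal S}$ for the characteristic function of a set $\mathcal S$.

**Theorem B.** *Let $B$ be a $p$-block of a finite group $G$ with abelian defect group $D$, and let $\chi\in\mathrm{Irr}(B)$ have height zero. For $e\ge1$, let $\mathcal S_e$ be the union of the $p$-sections of $G$ on which all characters in $\mathrm{Irr}(B)$ take only $\sigma_e$-fixed values. Then $|D^{p^e}|$ is the least positive integer $n$ such that $n\chi 1_{\mathcal S_e}$ is a generalized character. In particular, $X(G)$ determines $D$ up to isomorphism.*

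By Brauer's height zero theorem [KM13, MNST24], $X(G)$ also tells whether $D$ is abelian. Thus the Kimmerle–Sandling theorem holds for all blocks.

Theorem B does not depend on the classification of finite simple groups. Theorem A does, and the new facts on simple groups that it requires are the following.

**Theorem C.** *Let $p$ be odd, let $S$ be a nonabelian simple group of order divisible by $p$, and let $R\in\mathrm{Syl}_p(S)$.*

*(a) Suppose that $\mathrm{Out}(S)$ has noncyclic Sylow $p$-subgroups. Let $y\in\mathrm{Aut}(S)\setminus S$ be a $p$-element normalizing $R$, and let $Y=R\langle y\rangle$. Then either $d(Y)\ge3$, or $|R:Y'|=p$ and $|\mathbf C_S(y_1)|_p=p$ for some $y_1\in Ry$.*

*(b) Suppose that $R$ is nonabelian, $d(R)=2$, and $\mathbf N_{\mathrm{Aut}(S)}(R)$ is transitive on the maximal subgroups of $R$. Then $\mathbf N_S(R)$ normalizes no maximal subgroup of $R$.*

Section 1 contains the proof of Theorem B. In Section 2 we derive Theorem A from Theorem C, which is proved in Section 3.

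## 1. Blocks with abelian defect group

Our notation for blocks follows [Nav98]. Let $B$ be a block of $G$ with abelian defect group $D$. Put $C=\mathbf C_G(D)$, and let $b$ be a root of $B$ in $C$, with canonical character $\theta$. By [Nav98, Theorem 9.12], we have $\theta(1)_p=|C:D|_p$ and $\mathrm{Irr}(b)=\{\theta_\lambda\mid\lambda\in\mathrm{Irr}(D)\}$, where $(\theta_\lambda)_D=\theta(1)\lambda$.

The group $E=\mathbf N_G(D,b)/C$ is a $p'$-group. Every $B$-subsection is conjugate to some $(u,b_u)$, where $u\in D$ and $b_u=b^{\mathbf C_G(u)}$. Since $D$ is abelian, $(u,b_u)$ and $(v,b_v)$ are conjugate exactly when $u$ and $v$ are $E$-conjugate.

Fix $e\ge1$ and write
$$\Omega=\{u\in D\mid u^{p^e}=1\},\qquad G_e=\{g\in G\mid (g_p)^{p^e}=1\}.$$
The argument for our first lemma comes from the proof of [Sam20, Theorem 2].

**Lemma 1.1.** *We have $\chi1_{\mathcal S_e}=\chi1_{G_e}$ for every $\chi\in\mathrm{Irr}(B)$.*

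*Proof.* The characters of $B$ vanish on the $p$-sections that do not meet $D$, and clearly $G_e\subseteq\mathcal S_e$. So it suffices to show that every $u\in D\cap\mathcal S_e$ lies in $\Omega$.

Put $v=u^{1+p^e}$, so that $b_v=b_u$. For $\chi\in\mathrm{Irr}(B)$ and $p$-regular $s\in\mathbf C_G(u)$ we have $\chi(vs)=\chi(us)^{\sigma_e}=\chi(us)$. Hence $d^v_{\chi\varphi}=d^u_{\chi\varphi}$ for $\varphi\in\mathrm{IBr}(b_u)$. The columns of the generalized decomposition matrix are nonzero, and columns belonging to nonconjugate subsections are orthogonal. Thus $v=u^g$ for some $g\in E$. The automorphism $u\mapsto v$ of $\langle u\rangle$ now has both $p$-power order and $p'$-order, so $v=u$. ∎

Let $\mathcal O$ be a sufficiently large $p$-adic ring, and let $f\in\mathcal OC$ be the block idempotent of $b$. For a class function $\psi$ of $G$, extended linearly to the group algebra, define
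$$\Gamma(\psi)(u)=\psi(uf)/\theta(1)\qquad(u\in D).$$

**Lemma 1.2.**

*(a) If $\psi$ is a generalized character of $G$, then $\Gamma(\psi)$ is a generalized character of $D$.*

*(b) For every class function $\psi$, we have $\Gamma(\psi1_{G_e})=\Gamma(\psi)1_\Omega$.*

*(c) If $\chi\in\mathrm{Irr}(B)$ has height zero, then $p$ does not divide $\Gamma(\chi)(1)$.*

*Proof.* Part (a) holds because $\Gamma(\psi)=\sum_\lambda[\psi_C,\theta_\lambda]\lambda$. The idempotent $f$ is supported on the $p$-regular elements of $C$. So every element in the support of $uf$ has $p$-part $u$, and (b) follows.

Since $b$ has defect group $D$, we may write $f=\mathrm{Tr}_D^C(a)$ with $a\in\mathcal OC$. Let $z=\mathrm{Tr}_C^G(f)=\mathrm{Tr}_D^G(a)$, a central element of $\mathcal OG$. Use bars for reduction to the residue field. The Brauer homomorphism satisfies
$$\mathrm{Br}_D(z)=\mathrm{Tr}_D^{\mathbf N_G(D)}(\bar a)=\mathrm{Tr}_C^{\mathbf N_G(D)}(\bar f).$$
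As $b^G=B$, we get $\overline{\omega_\chi(z)}=\lambda_b(\mathrm{Br}_D(z))=\overline{|E|}\ne0$. On the other hand, $\omega_\chi(z)=|G:C|\chi(f)/\chi(1)$. Since $\chi(1)_p=|G:D|_p$, it follows that $\chi(f)_p=|C:D|_p=\theta(1)_p$. This is (c). ∎

*Proof of Theorem B.* By Lemma 1.1, we may replace $\mathcal S_e$ by $G_e$. Note that $|D^{p^e}|=|D:\Omega|$.

The regular character $\rho$ of $D/\Omega$ is $E$-invariant. By the theorem of Broué and Puig [BP80], the function $\rho*\chi$, obtained by multiplying the $(u,b_u)$-component of $\chi$ by $\rho(u)$ for each subsection, is a generalized character. This function is $|D:\Omega|\chi1_{G_e}$.

Conversely, suppose that $n\chi1_{G_e}$ is a generalized character, and put $\eta=\Gamma(\chi)$. By Lemma 1.2, $n\eta1_\Omega$ is a generalized character of $D$ and $p\nmid\eta(1)$. So we can choose $\lambda\in\mathrm{Irr}(D)$ with $p\nmid[\eta_\Omega,\lambda_\Omega]$. Then
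$$[n\eta1_\Omega,\lambda]=\frac{n\,[\eta_\Omega,\lambda_\Omega]}{|D:\Omega|}$$
is an integer, and hence $|D:\Omega|$ divides $n$.

Finally, $X(G)$ determines the blocks, their defects and the $p$-sections (see [Sam20], in particular the proof of Proposition 5). It therefore determines $|D^{p^e}|$ for all $e\ge0$, and these numbers determine $D$. ∎

## 2. Reduction to simple groups

Throughout this section, $G$ and $G^*$ have the same character table, and $P$ and $P^*$ are Sylow $p$-subgroups of $G$ and $G^*$. We fix an identification of the two tables and mark corresponding objects with a star.

### 2.1. Preliminaries

Normal subgroups of $G$ and $G^*$ correspond, with orders and inclusions preserved, and $G/N$ and $G^*/N^*$ have the same table. Corresponding classes have the same centralizer orders, and the correspondence of characters commutes with Galois action. We also use the following known facts.

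**Lemma 2.1.**

*(a) Classes of $p$-elements correspond to classes of $p$-elements.*

*(b) $P$ is cyclic if and only if $P^*$ is cyclic.*

*(c) If $N$ is a minimal normal subgroup of $G$, then $N\cong N^*$.*

*Proof.* Part (a) is [Nav18, Corollary 7.17], and (b) follows from [Sam20, Theorem 1]. By [KLST90], the character table determines the chief factors with their multiplicities. Applying this to $G$ and to $G/N$ gives (c). ∎

The next lemma is how Galois action sees $P/P'$. The orbit argument is that of [NT19] and [RSV20], and the last assertion is essentially [MS23, Lemma 3]. We write $\mathrm{Irr}_{p'}(G)^{\sigma_e}$ for the set of $\sigma_e$-fixed irreducible characters of $p'$-degree.

**Lemma 2.2.** *Let $N$ be a normal $p$-subgroup of $G$, let $\mu\in\mathrm{Irr}(N)$ and let $e\ge1$. Some $\chi\in\mathrm{Irr}_{p'}(G)^{\sigma_e}$ lies over $\mu$ if and only if some $G$-conjugate of $\mu$ extends to a linear character $\lambda$ of $P$ with $\lambda^{p^e}=1$. In particular, $N\le\Phi(P)$ if and only if $N^*\le\Phi(P^*)$.*

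*Proof.* The orbits of $\langle\sigma_e\rangle$ on irreducible characters have $p$-power length. Hence a $\sigma_e$-fixed character of $p'$-degree has a $\sigma_e$-fixed irreducible constituent of $p'$-degree. A linear character $\lambda$ of $P$ is $\sigma_e$-fixed exactly when $\lambda^{p^e}=1$. Applying these remarks to $\chi_P$ and to $\lambda^G$ proves the first assertion.

Taking $e=1$, we see that $N\le\Phi(P)$ if and only if $N\le\ker\chi$ for all $\chi\in\mathrm{Irr}_{p'}(G)^{\sigma_1}$. ∎

For a $p$-element $x$ and $j$ prime to $p$, the column of $x^j$ is obtained from that of $x$ by a Galois automorphism depending only on $j$. So the table determines the class of $x^j$. In particular, it tells whether $x$ is conjugate to $x^{1+p^e}$.

**Lemma 2.3.** *If $P$ and $P^*$ are abelian, then corresponding $p$-elements have the same order.*

*Proof.* For a $p$-element $x$, the group $\mathbf N_G(\langle x\rangle)/\mathbf C_G(x)$ is a $p'$-group. Hence, for $e\ge1$, $x$ is conjugate to $x^{1+p^e}$ exactly when $x^{p^e}=1$. The same holds in $G^*$. ∎

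We shall need Tate's theorem [Nav18, Corollary 6.14]: *if $N\trianglelefteq G$ and $N\cap P\le\Phi(P)$, then $N$ is $p$-nilpotent.* Thus $d(PN/N)<d(P)$ whenever $N$ is not $p$-nilpotent.

Suppose that $N\trianglelefteq G$ and that $PN/N$ is cyclic and nontrivial. Let $\mathcal X$ be the set of $p$-elements $x\in G$ such that $xN$ generates a Sylow $p$-subgroup of $G/N$. By Lemmas 2.1 and 2.3, the classes in $\mathcal X$ correspond to those in the analogous subset $\mathcal X^*$ of $G^*$.

**Lemma 2.4.** *If $N$ is an elementary abelian minimal normal $p$-subgroup of $G$ and $P/N$ is cyclic and nontrivial, then $P/P'\cong P^*/(P^*)'$.*

*Proof.* The hypotheses also hold for $G^*$. Let $x\in\mathcal X$. The only Sylow $p$-subgroup containing $x$ is $N\langle x\rangle$, and we may assume that it is $P$. Since $P'=\{[x,n]\mid n\in N\}$, the $P$-class of $x$ is $xP'$. Therefore
$$|P:P'|=|\mathbf C_P(x)|=|\mathbf C_G(x)|_p .$$
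The group $P/P'$ is the direct product of $\langle xP'\rangle$ and an elementary abelian group. So it remains to read the order of $xP'$ from the table.

Let $e\geq 1$. If $x^{p^e}\in P'$, then $x$ is conjugate to $x^{1+p^e}$. Conversely, suppose that $x^g=x^{1+p^e}$. This automorphism of $\langle x\rangle$ has $p$-power order, so we may replace $g$ by its $p$-part. As $g$ normalizes $N\langle x\rangle=P$, we get $g\in P$ and $x^{p^e}\in P'$. ∎

We now turn to a nonabelian minimal normal subgroup. For $p=2$, compare [NRSV21, Theorem 3.4].

**Lemma 2.5.** *Suppose that $G$ has a unique minimal normal subgroup $N=S_1\times\dots\times S_t$, where the $S_i$ are nonabelian simple groups of order divisible by $p$. Suppose that $PN/N$ is cyclic of order $p^a>1$.*

*(a) If $d(P)=2$, then $t$ is a power of $p$.*

*Assume now that $t$ is a power of $p$. Put $S=S_1$ and $R=P\cap S$, and let $x\in\mathcal X\cap P$. Let $y\in\mathrm{Aut}(S)$ be induced by $x^t$, let $\bar y$ be its image in $\mathrm{Out}(S)$, and put $Y=R\langle y\rangle$.*

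*(b) The order of $\bar y$ is $p^a/t$. The isomorphism type of $P$ depends only on $S$, $t$ and the conjugacy class of $\langle\bar y\rangle$ in $\mathrm{Out}(S)$.*

*(c) We have $|P:P'|=p^a|R:Y'|$. If $d(Y)\ge3$, then $d(P)\ge3$.*

*(d) For each $y_1\in Ry$ there is $x_1\in\mathcal X$ with $|\mathbf C_G(x_1)|_p=p^a|\mathbf C_S(y_1)|_p$.*

*Proof.* (a) Suppose that $P$ is intransitive on the $S_i$. Then $N=N_1\times N_2$ with both factors nontrivial and $P$-invariant. Tate's theorem, applied in $NP$ and in $NP/N_1$, gives $d(P)>d(PN_1/N_1)>d(PN/N)=1$, a contradiction. So $P$ is transitive and $t$ is a power of $p$.

If $t$ is a power of $p$, then $P$ is transitive on the $S_i$, because $G$ is. So $x$ permutes them in a $t$-cycle, and $y$ is defined. Note also that $\mathbf C_G(N)=1$.

(b) A power of $x^t$ lies in $N$ exactly when it induces an inner automorphism on every $S_i$. As it commutes with $x$, it is enough to test this on $S_1$. This gives the order of $\bar y$.

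In $\mathrm{Out}(N)=\mathrm{Out}(S)\wr\mathfrak S_t$, the image of $x$ is conjugate to $(\bar y,1,\dots,1)(1\,2\cdots t)$. So its conjugacy class depends only on that of $\bar y$. Replacing $x$ by $x^j$, with $p\nmid j$, replaces $y$ by $y^j$. Hence the class of $\langle\bar y\rangle$ determines $NP=N\langle x\rangle$ up to conjugacy in $\mathrm{Aut}(N)$.

(c) Put $Q=P\cap N$. Then $P'=Q'[Q,x]$, and the $\langle x\rangle$-module $Q/Q'$ is induced from the $\langle x^t\rangle$-module $R/R'$. Taking coinvariants gives
$$Q/P'\cong R/R'[R,y]=R/Y',$$
which proves the first claim.

Suppose that $d(Y)\ge3$. If $t=1$, then $P\cong Y$. Let $t>1$. The element $x^{p^a}$ lies in $\mathbf C_Q(x)$, so it equals $rr^x\cdots r^{x^{t-1}}$ for some $r\in R$. It is thus congruent to $r^t$ modulo $P'$, and so lies in $P'Q^p$. Hence $P/P'Q^p\cong Q/P'Q^p\times \mathsf C_{p^a}$, and $d(P)=1+d(R/Y')\ge d(Y)\ge3$.

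(d) Write $y_1=ry$ with $r\in R$, and put $x_1=rx\in\mathcal X$. Then $x_1^t$ induces $y_1$ on $S$, and projection onto $S$ gives $\mathbf C_N(x_1)\cong\mathbf C_S(y_1)$. Moreover, $\mathbf C_G(x_1)N/N$ contains the Sylow subgroup $\langle x_1N\rangle$ of $G/N$. ∎

### 2.2. The reduction

Let $A$ be an abelian $p$-group of rank $2$ and exponent $p^\alpha$. We use two elementary observations. If $A$ is not homocyclic, then $\Omega_{\alpha-1}(A)$ is a characteristic maximal subgroup. If $A$ is homocyclic, then taking $p^{\alpha-1}$-th powers gives an $\mathrm{Aut}(A)$-equivariant bijection from the maximal subgroups of $A$ to its subgroups of order $p$.

Part (b) below is included to make the induction work.

**Theorem 2.6.** *Let $p$ be odd and suppose that $d(P)=2$.*

*(a) We have $P/P'\cong P^*/(P^*)'$.*

*(b) If $\mathbf N_G(P)$ normalizes a maximal subgroup of $P$, then $\mathbf N_{G^*}(P^*)$ is intransitive on the maximal subgroups of $P^*$.*

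*Proof.* We argue by induction on $|G|$, using Theorem C.

**Step 1.** *We may assume that $\mathbf O_{p'}(G)=1$.*

Passing to $G/\mathbf O_{p'}(G)$ and $G^*/\mathbf O_{p'}(G^*)$ changes neither the Sylow subgroups nor the automorphisms induced by their normalizers.

**Step 2.** *We may assume that $P$ and $P^*$ are not both abelian.*

If they are, then $P\cong P^*$ by Theorem B. Suppose that $\mathbf N_{G^*}(P^*)$ is transitive on maximal subgroups. Then $P^*$ is homocyclic and $G^*$ has a single class of subgroups of order $p$. By Lemma 2.3 and the remark before it, so does $G$. By Burnside's fusion lemma, $\mathbf N_G(P)$ is transitive on the subgroups of $P$ of order $p$, and hence on its maximal subgroups. This proves (b).

**Step 3.** *We may assume that no minimal normal subgroup of $G$ lies in $\Phi(P)$.*

Suppose that $N\le\Phi(P)$ is minimal normal in $G$. Then $N^*\le\Phi(P^*)$ by Lemma 2.2. By induction the theorem holds for $G/N$ and $G^*/N^*$. Hence $d(P^*)=2$, and (b) holds both for the pair $(G,G^*)$ and for the pair $(G^*,G)$.

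Put $A=P/P'$ and $M=NP'/P'$, and define $A^*$ and $M^*$ likewise. Then $M$ and $M^*$ are elementary abelian of order at most $p^2$, and by induction
$$A/M\cong A^*/M^*\cong \mathsf C_{p^a}\times \mathsf C_{p^b},\qquad a\ge b\ge1 .$$

View $\mathrm{Irr}(M)$ as a subset of $\mathrm{Irr}(N)$. For $1\ne\mu\in\mathrm{Irr}(M)$, let $p^{\ell(\mu)}$ be the least order of an extension of $\mu$ to $A$. Equivalently, $\ell(\mu)$ is the least $e$ such that $\mu$ is trivial on $M\cap A^{p^e}$. Let $L$ be the set of all the $\ell(\mu)$.

By Sylow's theorem in an inertia group, two $G$-conjugate members of $\mathrm{Irr}(M)$ are $\mathbf N_G(P)$-conjugate. So Lemma 2.2 gives two facts:

- the $G$-orbits on $\mathrm{Irr}(N)$ lying under irreducible characters of $p'$-degree correspond to the $\mathbf N_G(P)$-orbits on $\mathrm{Irr}(M)$;
- $\ell(\mu)$ is the least $e$ such that some member of $\mathrm{Irr}_{p'}(G)^{\sigma_e}$ lies over $\mu$.

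Two irreducible characters $\chi,\psi$ lie over the same orbit exactly when $\chi_N/\chi(1)=\psi_N/\psi(1)$. Therefore $L$ is determined by the table, that is, $L=L^*$.

There are three possibilities for $M$.

- If $M=1$, then $L$ is empty and $A\cong A/M$.
- If $|M|=p^2$, then $M=\Omega_1(A)$, $A\cong \mathsf C_{p^{a+1}}\times \mathsf C_{p^{b+1}}$ and $L=\{a+1,b+1\}$.
- If $|M|=p$, let $h$ be maximal with $M\le A^{p^h}$. Then $L=\{h+1\}$, and $M$ lies in a cyclic direct factor of $A$ of order $p^{h+1}$. So $A$ is obtained from $A/M$ by replacing a factor $\mathsf C_{p^h}$ by $\mathsf C_{p^{h+1}}$.

Thus $A\cong A^*$ if $|M|=|M^*|$. Otherwise we may assume by symmetry that $|M|=p$ and $|M^*|=p^2$. Then $|L|=1$ forces $a=b$, so $A^*$ is homocyclic and $A$ is not. In particular, $\mathbf N_G(P)$ normalizes a maximal subgroup of $P$.

Since $|M|=p$, the functions $\chi_N/\chi(1)$, for $\chi\in\mathrm{Irr}_{p'}(G)$ with $N\not\le\ker\chi$, are all Galois conjugate. The same must hold in $G^*$. Hence $\mathbf N_{G^*}(P^*)$ is transitive on the kernels of the nontrivial irreducible characters of $M^*$. These kernels are the subgroups of order $p$ of $A^*$. So $\mathbf N_{G^*}(P^*)$ is transitive on the maximal subgroups of $P^*$, contrary to (b).

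**Step 4.** *The group $G$ has a unique minimal normal subgroup $N$, and $PN/N$ is cyclic. We may assume that $PN/N\neq1$, and it suffices to prove (a).*

Let $N$ be any minimal normal subgroup of $G$. By Steps 1 and 3, Lemma 2.2 and Tate's theorem, we have $N\cap P\not\le\Phi(P)$ and $N^*\cap P^*\not\le\Phi(P^*)$. So $PN/N$ is cyclic, and then so is $P^*N^*/N^*$ by Lemma 2.1(b). If there were two minimal normal subgroups, then $P$ and $P^*$ would embed in direct products of cyclic groups, contrary to Step 2.

Suppose that $P\le N$. Then $P\cong P^*$ by Lemma 2.1(c), which gives (a). By Step 2, $P$ is nonabelian, and as $d(P)=2$, the group $N$ is simple. Both $G$ and $G^*$ embed in $\mathrm{Aut}(N)$, so (b) follows from Theorem C(b).

If $P\not\le N$ and (a) holds, then $(N^*\cap P^*)\Phi(P^*)$ is a maximal subgroup of $P^*$ normalized by $\mathbf N_{G^*}(P^*)$. So (b) holds too.

**Final Step.** Write $|PN/N|=p^a>1$. By Lemma 2.4, we may assume that $N\cong N^*\cong S^t$ with $S$ nonabelian simple. By Lemma 2.5(a), $t$ is a power of $p$, so the rest of that lemma applies to both $G$ and $G^*$. We obtain elements $\bar y,\bar y^*\in\mathrm{Out}(S)$ of the same order $p^a/t$.

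If these elements are trivial, or if $\mathrm{Out}(S)$ has cyclic Sylow $p$-subgroups, then $\langle\bar y\rangle$ and $\langle\bar y^*\rangle$ are conjugate. In that case $P\cong P^*$ by Lemma 2.5(b).

Otherwise Theorem C(a) applies. We have $d(Y)\le2$ by Lemma 2.5(c), so the second alternative of Theorem C(a) holds. By Lemma 2.5(c) and (d), we get $|P:P'|=p^{a+1}$, and some $p$-element $x_1\in G$ satisfies $|\mathbf C_G(x_1)|_p=p^{a+1}$. Choose $x_1^*\in P^*$ in the corresponding class. Then
$$|P^*:(P^*)'|\le|\mathbf C_{P^*}(x_1^*)|\le p^{a+1}.$$
Both $P$ and $P^*$ are noncyclic and have a cyclic quotient of order $p^a$. Hence both abelianizations are isomorphic to $\mathsf C_{p^a}\times \mathsf C_p$. ∎

*Proof of Theorem A.* By Lemma 2.1(b) and Theorem 2.6, we may assume that $p=2$ and $d(P)=2$. For this prime, the table is known to determine whether $d(P)=2$ [NRSV21], the exponent of $P/P'$ [NT19, Mal19], and whether $\mathbf N_G(P)=P\mathbf C_G(P)$ [ST18, Theorem 1.7].

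If $\mathbf N_G(P)\ne P\mathbf C_G(P)$, then an automorphism of odd order acts irreducibly on $P/\Phi(P)$, so $P/P'$ is homocyclic. If $\mathbf N_G(P)=P\mathbf C_G(P)$, then $|P:P'|$ is the number of irreducible characters of odd degree in the principal block, by the Alperin–McKay theorem for $p=2$ [Ruh25]. In either case $P/P'$ is determined. ∎

## 3. The simple groups

It remains to prove Theorem C. From now on $p$ is odd.

### 3.1. Sylow subgroups of the automorphism group

By the classification and [GLS98, Theorem 2.5.12], the group $\mathrm{Out}(S)$ has noncyclic Sylow $p$-subgroups only in the following cases. In each of them $q=r^f$, where $r$ is a prime and $p\mid f$.

1. $S=\mathrm{PSL}^\epsilon_n(q)$, and $p$ divides both $n$ and $q-\epsilon$.
2. $S=E_6^\epsilon(q)$, and $p=3$ divides $q-\epsilon$.
3. $S=\mathrm P\Omega_8^+(q)$ and $p=3$.

Here $\epsilon=-1$ denotes the twisted group. For the rest of this subsection assume that $p\nmid q$. In case 3, choose $\epsilon=\pm1$ with $q\equiv\epsilon\pmod 3$. Write $f_p=p^c$, $q=q_0^{p^c}$ and $(q-\epsilon)_p=p^m$. Then $q_0\equiv\epsilon\pmod p$, and so $m>c\ge1$.

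Let $\mathbf G$ be the adjoint algebraic group of the relevant type, with its standard maximal torus $\mathbf T$ and Weyl group $W$. Let $\gamma$ be the Chevalley involution, which sends $x_{\pm\alpha}(u)$ to $x_{\mp\alpha}(-u)$ for each simple root $\alpha$. It inverts $\mathbf T$. It commutes with the standard Frobenius map $F_{q_0}$ and, in case 3, with the triality automorphism $\tau$.

Put $F_0=F_{q_0}$ if $\epsilon=1$ and $F_0=F_{q_0}\gamma$ if $\epsilon=-1$, and let $F=F_0^{p^c}$. Then $\mathbf G^F$ is the group of inner-diagonal automorphisms of $S$, and $F_0$ induces a field automorphism $\varphi$ of order $p^c$. (In case 3, $\gamma$ is inner, and the Lang–Steinberg theorem in the connected group $\mathbf C_{\mathbf G}(\tau)$ identifies this model with the usual one.) Put $E=\langle\varphi\rangle$ in cases 1 and 2, and $E=\langle\varphi,\tau\rangle$ in case 3.

Let $T$ be the Sylow $p$-subgroup of $\mathbf T^F$. It is homocyclic of exponent $p^m$, and $\varphi$ acts on it as the power $k=\epsilon q_0$, where $k\equiv1\pmod p$. The order formula gives $|\mathbf G^F|_p=|T|\,|W|_p$.

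The Tits group, generated by the elements $n_\alpha(1)$, is an extension of a normal $2$-subgroup by $W$. It lies in $S$, is centralized by $\varphi$ and is normalized by $E$. Let $W_p$ be an $E$-invariant Sylow $p$-subgroup of it. Then
$$X=T\rtimes(W_p\rtimes E)\in\mathrm{Syl}_p(\mathrm{Aut}(S)),\qquad X\cap S=T_0\rtimes W_p,$$
where $T_0=T\cap S$.

### 3.2. Proof of Theorem C(a)

Suppose first that $p\mid q$. Then we are in case 3. After conjugating, $R$ is generated by the positive root subgroups, and $Y=R\rtimes E_0$ for a nontrivial $3$-group $E_0$ of graph-field automorphisms. The coordinates $u_1,\dots,u_4\in\mathbb F_q$ at the simple roots define an epimorphism $R\to\mathbb F_q^4$. Let $u_2$ belong to the central node, and let $\mathrm{tr}$ be the trace to $\mathbb F_3$. Then $(\mathrm{tr}(u_2),\mathrm{tr}(u_1+u_3+u_4))$ is an $E_0$-invariant epimorphism $R\to\mathbb F_3^2$. Hence $Y$ maps onto $\mathbb F_3^2\times E_0$, and $d(Y)\ge3$.

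Now let $p\nmid q$. After conjugating, we may assume that $Y\le X$ and $R=T_0W_p$.

In case 3 we have $T_0=T\neq 1$ and $|W_p|=3$. So $Y=T\rtimes(W_p\times(Y\cap E))$ with $Y\cap E\ne1$, and $d(Y)\ge3$.

In cases 1 and 2, the group $E$ centralizes $W_p$, and $[T,W_p]\le T_0$. Hence $Y/T_0\cong W_p\times Y/R$, and $d(Y)\ge3$ unless $W_p$ is cyclic. A Sylow $3$-subgroup of $W(E_6)$ is not cyclic, and neither is a Sylow $p$-subgroup of $\mathfrak S_n$ for $n\ge2p$. We are left with $S=\mathrm{PSL}_p^\epsilon(q)$.

Let $\mu$ be the group of $p^m$-th roots of unity in $\overline{\mathbb F}_q$. Then $T$ is the group of diagonal matrices with entries in $\mu$, taken modulo scalars. The subgroup $T_0$ is given by the matrices whose determinant does not generate $\mu$. We may take $W_p=\langle w\rangle$, where $w$ is the permutation matrix of a $p$-cycle.

As a module, $T\cong\mathbb Z[\zeta]/(p^m)$, with $w$ acting as a primitive $p$-th root of unity $\zeta$. Put $\pi=\zeta-1$. In additive notation, $T_0=\pi T$ and $R'=\pi^2T$. So $R/R'\cong \mathsf C_p\times \mathsf C_p$, and $\varphi$ acts trivially on this quotient.

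Multiplying $y$ by an element of $R$, we may write $y=\delta\varphi^i$ with $\delta\in T$. If $\delta\in T_0$, then $Y=R\rtimes\langle\varphi^i\rangle$ maps onto $R/R'\times\langle\varphi^i\rangle$, and $d(Y)\ge3$.

Assume then that $\delta\notin T_0$. We have $[w,y]\in T_0\setminus R'$, and $Y/T_0$ is abelian. Thus $Y'=T_0$ has index $p$ in $R$, and $\mathbf C_{R/R'}(y)=T_0/R'$. We claim that $y_1=wy$ satisfies $|\mathbf C_S(y_1)|_p=p$.

Every element of $Ry$ has the form $\delta'w^j\varphi^i$ with $\delta'\in T\setminus T_0$. It acts on $R/R'$ as $y$ does, so its centralizer in $R$ lies in $T_0$. If $p\nmid j$, then $\zeta^jk^i-1$ is divisible by $\pi$ exactly once, because $\pi^2$ divides $p$. Therefore
$$\mathbf C_R(\delta'w^j\varphi^i)=Z\qquad\text{if }p\nmid j, \tag{1}$$
where $Z=\mathbf C_T(w)$ has order $p$. The group $Z$ is generated by the image of $\mathrm{diag}(1,\omega,\dots,\omega^{p-1})$, where $\omega\in\mu$ has order $p$. This matrix has determinant $1$.

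By Sylow's theorem in $SY$, some $S$-conjugate $y_2$ of $y_1$ lies in $Y$ and satisfies $\mathbf C_R(y_2)\in\mathrm{Syl}_p(\mathbf C_S(y_2))$. Then $y_2\in Y\cap Sy=Ry$. By (1), the claim follows unless $y_2=\delta'\varphi^i$ with $\delta'\in T\setminus T_0$. Suppose that $y_2$ has this form.

The group $X/R$ has exponent $p^c$, so $y_1^{p^c}\in\mathbf C_R(y_1)=Z$. On the other hand, $y_2^{p^c}=(\delta')^s$, where $s=1+\kappa+\dots+\kappa^{p^c-1}$ for some integer $\kappa\equiv1\pmod p$. As $p$ is odd, $s_p=p^c$.

Lift $\delta'$ to a diagonal matrix $\Delta$ with entries in $\mu$, so that $\det\Delta$ generates $\mu$. Then $\Delta^s$ is similar to $\nu\cdot\mathrm{diag}(1,\omega,\dots,\omega^{p-1})^h$ for some integer $h$ and some scalar $\nu$. Since $\nu$ is an eigenvalue of $\Delta^s$, we have $\nu=\lambda^s$ with $\lambda\in\mu$. Taking determinants gives
$$(\det\Delta)^s=\lambda^{sp}.$$
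The left side has order $p^{m-c}$, while the order of the right side divides $p^{m-c-1}$. This contradiction proves the claim. ∎

### 3.3. Proof of Theorem C(b)

We use two results on simple groups $S$ of Lie type, for odd $p$.

(I) If $p$ is not the defining characteristic, then a nontrivial Sylow $p$-subgroup of the universal version of $S$ has a nontrivial abelian normal subgroup with a complement [GLS98, Theorem 4.10.2].

(II) Suppose that $R$ is nonabelian and that $1<U<R$ is strongly closed in $R$ with respect to $S$. Then either $S$ is $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)$ in characteristic $p$ and $U\le\Phi(R)$, or $S=G_2(q)$ and $|U|=p=3$ [FF09, Theorem 1.2]. In particular, $U$ is not maximal in $R$.

Suppose, for a contradiction, that $\mathbf N_S(R)$ normalizes a maximal subgroup of $R$. Being normal in the transitive group $\mathbf N_{\mathrm{Aut}(S)}(R)$, it normalizes all of them. So it acts by scalars on $R/\Phi(R)$. Moreover, $\mathrm{Out}(S)\cong\mathbf N_{\mathrm{Aut}(S)}(R)/\mathbf N_S(R)$ acts transitively on $p+1\ge4$ points. Hence $S$ is of Lie type and is not the Tits group; here we view $\mathfrak A_6$ as $\mathrm{PSL}_2(9)$.

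**Step 1.** *The group $R$ has class $2$.*

Suppose that $p$ is the defining characteristic and that $S$ has $BN$-rank at least $2$. Let $U_1,U_2,\dots$ be the unipotent radicals of the minimal parabolic subgroups properly containing $\mathbf N_S(R)$. They are proper normal subgroups of $R$, and $U_1U_2=R$. So $U_1\Phi(R)$ is maximal in $R$. But $\mathbf N_{\mathrm{Aut}(S)}(R)$ permutes the $U_i$ through symmetries of the Coxeter diagram, whose orbits have length at most $3$. This contradicts transitivity.

In defining characteristic and rank $1$, the group $R$ is abelian for $\mathrm{PSL}_2(q)$, and $|R:\Phi(R)|=q\ge27$ for ${}^2G_2(q)$. For $\mathrm{PSU}_3(q)$ we have $|R:\Phi(R)|=q^2$, so $q=p$ and $|R|=p^3$, as required.

Now suppose that $p$ is not the defining characteristic. The universal version of $S$ is perfect, so by transfer the $p$-part of its centre lies in the derived subgroup of a Sylow $p$-subgroup. Hence (I) yields an abelian normal subgroup $A$ of $R$ with $A\not\le\Phi(R)$. As $R$ is nonabelian, $A\Phi(R)$ is maximal. By transitivity, $R=AA^\alpha$ for some automorphism $\alpha$ of $R$. A product of two abelian normal subgroups has class at most $2$.

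**Step 2.** *The group $\mathbf N_S(R)$ controls fusion in $R$.*

Suppose not. By the Alperin–Goldschmidt fusion theorem, there is $Q<R$ with $\mathbf C_R(Q)\le Q$ such that $H=\mathbf N_S(Q)/Q\mathbf C_S(Q)$ has a strongly $p$-embedded subgroup. By Step 1, $R'\le\mathbf Z(R)\le Q$. So $Q\trianglelefteq R$, and $K=R/Q$ is a Sylow $p$-subgroup of $H$.

Some $H$-conjugate $K_1$ of $K$ satisfies $K\cap K_1=1$. Thus $\mathbf O_p(H)=1$, and $H$ acts faithfully on $V=Q/\Phi(Q)$. As $R$ is $2$-generated of class $2$, the group $R'$ is cyclic. Hence $\ell=[V,K]$ and $\ell_1=[V,K_1]$ are one-dimensional.

Suppose that $g\in K$ centralizes $\ell_1$. Then $\langle g,K_1\rangle$ acts trivially on the factors of the chain $0\le\ell_1\le\ell+\ell_1\le V$, so it is a $p$-group. This forces $g\in K\cap K_1=1$. Consequently, for $0\ne v\in\ell_1$, the homomorphism $g\mapsto[v,g]$ embeds $K$ in $\ell$. So $|K|=p$ and $K$ does not centralize $\ell_1$. By symmetry, $K_1$ does not centralize $\ell$.

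It follows that
$$V=(\ell\oplus\ell_1)\oplus(\mathbf C_V(K)\cap\mathbf C_V(K_1)),$$
and that $\langle K,K_1\rangle$ acts as $\mathrm{SL}_2(p)$ on the first summand and trivially on the second. Its central involution centralizes $K$ and inverts $\ell$. By the Frattini argument, this involution is induced by some $n\in\mathbf N_S(Q)\cap\mathbf N_S(R)$.

The element $n$ acts as a scalar on $R/\Phi(R)$ and centralizes $R/Q\ne1$, so the scalar is $1$. Then $n$ induces an automorphism of $R$ of $p$-power order, which cannot invert $\ell$. This is a contradiction.

**Final Step.** By Step 2, every maximal subgroup of $R$ is strongly closed in $R$ with respect to $S$. This contradicts (II). ∎

This proves Theorem C, and with it Theorem A.
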